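\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\jj}{\mathbf j}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Constrained Willmore Tori with a CMC Spectral Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Heller proved that a \emph{simple} constrained Willmore torus in $S^3$ has constant mean curvature (CMC) in a space form if and only if its spectral curve has the structure of a CMC spectral curve. We show that the criterion holds without simplicity when the curve is taken before normalization. For the normalized curve it holds below Willmore energy $8\pi$, and it has counterexamples in every spectral genus. In spectral genus zero the exact energy threshold is $16\pi^2/\sqrt{15}$.
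\end{abstract}
\maketitle

\section{Introduction}

By the work of Pinkall and Sterling \cite{PS}, Hitchin \cite{Hi} and Bobenko \cite{Bob}, CMC tori in $3$-dimensional space forms are described by hyperelliptic spectral curves. They belong to the larger class of constrained Willmore tori, the critical points of $\W=\int(H^2+1)\,dA$ under conformal variations. So do the tori of Babich and Bobenko \cite{BaBo}, which have constant mean curvature in hyperbolic space but cross its ideal boundary. To cover both kinds, we call a torus \emph{locally CMC} if an open piece of it has constant mean curvature in a space form.

Bohle \cite{B} showed that a constrained Willmore torus in $S^3$ has a compact spectral curve $\Sigma$, which covers $\CP^1$ with four sheets, apart from degenerate cases in which the torus is locally CMC. As in \cite{H1}, we always assume that there are four sheets. The curve carries a holomorphic involution $\sigma$ and an anti-holomorphic involution $\rho$. For a CMC torus, $\Sigma/\sigma\cong\CP^1$ and $\rho\circ\sigma$ has fixed points.

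Heller \cite{H1} proved the converse for \emph{simple} tori, those which are determined by $\Sigma$ and their eigenline bundles. She pointed out that dressings of homogeneous tori, which have spectral genus zero, violate the converse in general; see also \cite[\S3.2]{H2}. Later Heller, Heller and Ndiaye \cite{HHN} showed that Babich--Bobenko tori satisfy $\Sigma/\sigma\cong\CP^1$ as well, and they classified the isothermic constrained Willmore tori with $\W<8\pi$.

This leaves open how to recognize CMC tori among all constrained Willmore tori, and how far $\Sigma$ alone suffices. For the first question we divide the spectral curve by $\sigma$ \emph{before} normalizing it. This gives a possibly singular curve $C$ with normalization $\Sigma/\sigma$, defined in Section~\ref{sec:C}.

\begin{The}\label{T1}
Let $f:T^2\to S^3$ be a constrained Willmore torus.
\begin{enumerate}
\item[(a)] $f$ is locally CMC if and only if $C$ has arithmetic genus zero.
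\item[(b)] $f$ is a CMC torus in a space form if and only if $C\cong\CP^1$ and $\rho\circ\sigma$ has fixed points.
\item[(c)] If $f$ is simple, then $C=\Sigma/\sigma$.
\end{enumerate}
\end{The}

Parts (b) and (c) contain the main theorem of \cite{H1}. The next result uses only the smooth curve. It assumes neither simplicity, nor fixed points, nor that $f$ is isothermic.

\begin{The}\label{T2}
Let $f$ be a constrained Willmore torus with $\Sigma/\sigma\cong\CP^1$. Then there is a locally CMC torus $f_0$ with the same conformal type, spectral curve and Willmore energy. If $f_0$ is an embedded CMC torus in the round $S^3$, then $f$ is CMC too.

In particular, a constrained Willmore torus with $\W<8\pi$ is CMC in a space form if and only if $\Sigma/\sigma\cong\CP^1$. It is then homogeneous or a $2$-lobed Delaunay torus.
\end{The}

No restriction on the spectral genus can take the place of the energy bound.

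\begin{The}\label{T3}
Every CMC torus in the round $S^3$ has a finite covering whose conformal type, spectral curve and Willmore energy are shared by a constrained Willmore torus in $S^3$ which is not locally CMC. Such tori exist in every spectral genus.
\end{The}

In genus zero we find the best energy bound.

\begin{The}\label{T4}
A constrained Willmore torus with $\Sigma\cong\CP^1$ and $\W<16\pi^2/\sqrt{15}$ is CMC in a space form. The constant cannot be increased.
\end{The}

The best constant for arbitrary genus therefore lies between $8\pi$ and $16\pi^2/\sqrt{15}\approx12.98\,\pi$. We do not determine it.

Section~2 recalls the spectral curves, Section~3 proves Theorems~\ref{T1} and~\ref{T2}, and Section~4 proves Theorems~\ref{T3} and~\ref{T4}. The curve $C$ comes from a polynomial conserved quantity. This notion is due to Burstall and Calderbank, and Quintino and Santos \cite{QS} showed that the lowest degree characterizes CMC surfaces. We add that every torus has such a quantity, and that its degree is given by the arithmetic genus of $C$. The torus $f_0$ is obtained by finite gap integration of the Dirac operator, cf.~\cite{T}. The counterexamples are Darboux transforms in the sense of \cite{BLPP,B}. Leschke \cite{Le} used such transforms to construct non-CMC tori of revolution.

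\section{Spectral curves for constrained Willmore and CMC tori}

\subsection{The associated family}
Let $f:T^2=\C/\Gamma\to S^3$ be a conformal immersion and $z=x+iy$. Following \cite{BuPP}, we regard $S^3$ as the projective light cone of $\R^{4,1}$. Let $\psi$ be the lift of $f$ with $\langle d\psi,d\psi\rangle=|dz|^2$, and let $n$ be the unit vector representing the mean curvature sphere. The equation $\psi_{zz}+\frac c2\psi=\kappa n$ defines the Schwarzian $c$ and the conformal Hopf differential $\kappa\not\equiv0$, and $\W=4\int|\kappa|^2dx\,dy$. The torus is constrained Willmore with Lagrange multiplier $q\in\C$ if
\begin{equation}\label{cw}
c_{\bar z}=6\bar\kappa_z\kappa+2\bar\kappa\kappa_z,\qquad \kappa_{\bar z\bar z}+\tfrac12\bar c\kappa=\Re(\bar q\kappa).
\end{equation}
Every solution of \eqref{cw} comes from a conformal immersion of $\C$, unique up to M\"obius transformations. The system is elliptic, so its solutions are real analytic. For $v\in\R^{4,1}\setminus\{0\}$, the set $\langle v,\psi\rangle\ne0$ is mapped into a space form of curvature $-\langle v,v\rangle$, with mean curvature $\pm\langle v,n\rangle$.

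For $\mu\in\C_*$ consider the Dirac equation
\begin{equation}\label{D}
\phi_{1,\bar z}=-\bar\kappa\phi_2,\qquad \phi_{2,z}=\kappa\phi_1
\end{equation}
together with
\begin{equation}\label{E}
\begin{split}
\phi_{1,zz}+\tfrac12(c-q)\phi_1&=\mu\,(\kappa\phi_{2,\bar z}-\kappa_{\bar z}\phi_2-\tfrac12q\phi_1),\\
\phi_{2,\bar z\bar z}+\tfrac12(\bar c-\bar q)\phi_2&=\mu^{-1}(\bar\kappa_z\phi_1-\bar\kappa\phi_{1,z}-\tfrac12\bar q\phi_2).
\end{split}
\end{equation}
These equations form a rank $4$ connection for $(\phi_1,\phi_2,\phi_{1,z},\phi_{2,\bar z})$. For two solutions $\phi,\tilde\phi$ put
\begin{gather*}
W_1=\phi_{1,z}\tilde\phi_1-\phi_1\tilde\phi_{1,z},\qquad W_2=\phi_{2,\bar z}\tilde\phi_2-\phi_2\tilde\phi_{2,\bar z},\\
u=\phi_1\tilde\phi_2-\phi_2\tilde\phi_1,\qquad w=W_1+\mu W_2,\qquad \omega=W_1-\mu W_2 .
\end{gather*}
Differentiation shows that $\omega$ is constant, so it is a parallel symplectic form, and that
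\begin{equation}\label{uw}
\begin{aligned}
u_{zz}+\tfrac12(c+(\mu-1)q)u&=\kappa w,& w_z&=2\mu(\kappa_{\bar z}u-\kappa u_{\bar z}),\\
u_{\bar z\bar z}+\tfrac12(\bar c+(\mu^{-1}-1)\bar q)u&=\mu^{-1}\bar\kappa w,& w_{\bar z}&=2(\bar\kappa_zu-\bar\kappa u_z).
\end{aligned}
\end{equation}
This is a rank $5$ connection for $Y=(u,u_z,u_{\bar z},u_{z\bar z},w)$, with first integral
$$P=w^2+4\mu\,(u_zu_{\bar z}-uu_{z\bar z}-|\kappa|^2u^2).$$

For $|\mu|=1$, \eqref{uw} is the structure equation of the associated surface with invariants $(\sqrt\mu\,\kappa,\,c+(\mu-1)q)$. In terms of that surface, $u=\langle v,\psi\rangle$, $w=\sqrt\mu\,\langle v,n\rangle$ and $P=\mu\langle v,v\rangle$ for a constant vector $v$. Both connections are therefore flat for all $\mu$ exactly when \eqref{cw} holds. Up to a sign character, the spin lift \eqref{D}, \eqref{E} is the family $\nabla^\mu$ of \cite{B,H1}; see \cite{BQ} and \cite[\S2.3]{HHN}. In the quaternionic model $L\subset V=T^2\times\H^2$ of $f$, $\phi$ is the projection of a parallel section to $V/L$.

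Let $E_\mu\cong\C^4$ be the solution space of \eqref{D}, \eqref{E}, and let $H_\gamma(\mu)$, $\gamma\in\Gamma$, be its holonomy. The surface closes on $\C/\Gamma$ if and only if $H_\gamma(1)=\chi(\gamma)\operatorname{Id}$ with $\chi(\gamma)=\pm1$.

The functions $u,u_z,u_{\bar z},u_{z\bar z}+|\kappa|^2u,W_1,W_2$ are, up to sign, the Pl\"ucker coordinates of $\phi\wedge\tilde\phi$, and the Pl\"ucker relation reads $P=\omega^2$. Thus solutions of \eqref{uw} correspond to the $\omega$-traceless part of $\Lambda^2E_\mu$. Equivalently, they correspond to trace free $\omega$-selfadjoint endomorphisms $X$ of $E_\mu$, normalized so that $X^2=P\operatorname{Id}$. A solution is doubly periodic if and only if $X$ commutes with the holonomy.

\subsection{The spectral curve}\label{sec:sc}
We use the following facts from \cite[\S\S3--6]{B} and \cite{BPP}; see also \cite[\S3]{H1}. Unless $f$ is locally CMC, some $H_\gamma(\mu)$ has four distinct non-constant eigenvalues for generic $\mu$. This is the case we consider. The common eigenlines are then parametrized by a compact Riemann surface $\Sigma$, on which $\mu$ has degree $4$. The eigenvalues define a holomorphic map
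$$h:\Sigma\setminus\{\infty_+,\infty_-\}\to\operatorname{Hom}(\Gamma,\C_*),$$
which normalizes the set of multipliers of solutions of \eqref{D}. Every component of $\Sigma$ contains one of the points $\infty_\pm$. The involutions satisfy
$$h\circ\sigma=h^{-1},\quad \mu\circ\sigma=\mu,\qquad h\circ\rho=\bar h,\quad \mu\circ\rho=\bar\mu^{-1}.$$
Moreover, $\sigma$ fixes $\infty_\pm$, while $\rho$ exchanges them and has no fixed points. There is a $\sigma$-odd coordinate $\zeta^{-1}$ at $\infty_+$ with
\begin{equation}\label{asy}
\log h_\gamma=\zeta\gamma-\frac{\W}{4\operatorname{area}(\C/\Gamma)}\,\bar\gamma\,\zeta^{-1}+O(\zeta^{-2}),
\end{equation}
and the eigensolutions are asymptotic to $e^{\zeta z}(1,0)$ there. Hence $h$ determines $\W$, and \eqref{E} gives $\mu(\infty_+)=\infty$.

\subsection{The CMC case}\label{sec:cmc}
If $\kappa$ is a constant multiple of a real function, then $f$ is isothermic, and a rotation of $z$ makes $\kappa$ real. In that case $(u,w)=(\kappa,\frac12(q\mu+\bar q))$ solves \eqref{uw}, with
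\begin{equation}\label{eps}
P=\tfrac14(q\mu+\bar q)^2-4\epsilon\mu,\qquad \epsilon=\kappa\kappa_{z\bar z}-|\kappa_z|^2+\kappa^4 .
\end{equation}
So $\epsilon$ is constant. Put $p=-\bar q/2$. Only $\Re p$ enters \eqref{cw}, so $\Im p$ can be chosen freely. Setting $\mu=1$ shows that, where $\kappa\neq0$, $f$ has constant mean curvature in a space form of curvature $4(\epsilon-(\Re p)^2)$.

The function $\kappa$ has no zeros if and only if $\epsilon>0$. Indeed, $\epsilon=-|\kappa_z|^2$ at a zero, and if there is none, integrating $(\log|\kappa|)_{z\bar z}=\epsilon\kappa^{-2}-\kappa^2$ gives $\epsilon>0$.

With $c_0=c+4\Re p$, consider the equations
\begin{equation}\label{R}
\begin{aligned}
\kappa\phi_{1,z}-\kappa_z\phi_1&=\lambda\phi_2,&\phi_{1,zz}+\tfrac12c_0\phi_1&=\lambda\phi_1,\\
\kappa\phi_{2,\bar z}-\kappa_{\bar z}\phi_2&=-\epsilon\lambda^{-1}\phi_1,&\phi_{2,\bar z\bar z}+\tfrac12\bar c_0\phi_2&=\epsilon\lambda^{-1}\phi_2 .
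\end{aligned}
\end{equation}
By substitution, they imply \eqref{E} for
\begin{equation}\label{mu}
\mu=\frac{\lambda-p}{\bar p-\epsilon\lambda^{-1}} .
\end{equation}
This function has degree $2$ if $\epsilon\neq0$ and $|p|^2\ne\epsilon$.

Let $\epsilon>0$. Then \eqref{D} and the left column of \eqref{R} form the rank $2$ Lax pair of the sinh-Gordon equation, and they imply the right column. The spectral curve of this pair is the CMC spectral curve. It agrees with $\Sigma$ when $|p|^2\neq\epsilon$. On the circle $|\lambda|^2=\epsilon$ the function $(|\phi_1|^2+|\phi_2|^2)/\kappa$ is constant, so $h$ is unitary there. On this circle $\mu=-(\lambda-p)/(\bar\lambda-\bar p)$, so \emph{the fibres of $\mu$ are cut out by the lines through $p$}. The vertical line gives $\mu=1$.

\section{The non-simple case}

\subsection{The quotient curve}\label{sec:C}

\begin{Lem}\label{gen}
The doubly periodic solutions of \eqref{uw} which are Laurent polynomials in $\mu$ are the multiples of a single solution
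$$u=\sum_{j=0}^mu_j\mu^j,\qquad w=\sum_{j=0}^{m+1}w_j\mu^j,\qquad u_0,u_m\not\equiv0 .$$
It is non-trivial for every $\mu\in\C_*$, and it can be chosen so that $\mu^{-m/2}u$ and $\mu^{-(m+1)/2}w$ are real for $|\mu|=1$. The coefficient $u_m$ is a constant multiple of $\kappa$. As a form of degree $2m+2$, $P$ has at most simple zeros at $0$ and $\infty$.
\end{Lem}

\begin{proof}
For generic $\mu$, $E_\mu$ is the sum of two $\omega$-orthogonal planes, spanned by the $\sigma$-pairs of eigenlines. The trace free selfadjoint endomorphisms commuting with the holonomy are those which act on these planes by opposite scalars. They form a line, and $P\neq0$ on it away from $0$. This line extends to a holomorphic line bundle over $\C_*$, which is trivial. So there is a non-zero periodic solution $Y=\sum_{j\in\Z}Y_j\mu^j$.

We truncate it by the finite type argument of \cite{Hi,PS}. The system has the form $D'Y=\mu U'Y$, $D''Y=\mu^{-1}U''Y$, where $D'$ and $D''$ are $\partial_z$ and $\partial_{\bar z}$ plus matrices independent of $\mu$. Flatness gives $D''U'=U'D''$. Hence every $Y_j$ solves the elliptic equation $D''D'Y_j=U'U''Y_j$, whose solutions on $T^2$ form a space of finite dimension $N$.

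For any $k$, we can therefore multiply $Y$ by a non-zero polynomial of degree at most $N$ so that its $k$-th coefficient vanishes. The parts with $j>k$ and with $j<k$ are then solutions separately. One application gives a non-zero one-sided series. A second one, with $k$ more than $N$ steps into that series, gives a non-zero Laurent polynomial. After dividing out its zeros in $\C_*$ we obtain a generator, unique up to a monomial factor.

Since $\kappa\not\equiv0$, we have $u\not\equiv0$. We choose the monomial so that $u$ has the stated form, and the first equation of \eqref{uw} then gives the form of $w$. The map $(u,w)\mapsto(\mu^m\overline{u(1/\bar\mu)},\mu^{m+1}\overline{w(1/\bar\mu)})$ preserves solutions, so a constant multiple of the generator is fixed by it. This gives the reality statement, and it reduces the claim about $P$ to $\mu=\infty$.

The top order of the first equation reads $\kappa w_{m+1}=\frac q2u_m$. If $q\ne0$, the coefficient $w_{m+1}^2$ of $\mu^{2m+2}$ in $P$ is a non-zero constant, and we are done. If $q=0$, then $w_{m+1}=0$. The equation for $w_z$ now gives $u_m=s\kappa$, with $s$ holomorphic where $\kappa\neq0$. The coefficient of $\mu^{2m+1}$ in $P$ is $-4s^2\mathcal Q$, where
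$$\mathcal Q=\kappa\kappa_{z\bar z}-\kappa_z\kappa_{\bar z}+|\kappa|^2\kappa^2$$
is Bryant's holomorphic quartic differential, a constant. If $\mathcal Q=0$, then by \cite{Br} $f$ is Euclidean minimal, that is, $\langle v,n\rangle=0$ for a null vector $v$. Then $(\langle v,\psi\rangle,0)$ solves \eqref{uw} for all $\mu$ with $P=0$, contrary to the first paragraph. So this coefficient is non-zero and $s$ is constant.
\end{proof}

From now on $P(\mu)$ and $X(\mu)$ refer to this generator. The selfadjoint polynomial Killing fields form the algebra $\C[\mu^{\pm1}]\oplus\C[\mu^{\pm1}]X$. The $\omega$-adjoint acts on eigenvalues as $\sigma$. So the spectrum of this algebra is the quotient by $\sigma$ of the unnormalized spectral curve, the spectrum of the algebra of all polynomial Killing fields.

\begin{Def}
The \emph{quotient curve} $C$ is the double covering $\eta^2=P(\mu)$ of $\CP^1$.
\end{Def}

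By Lemma~\ref{gen}, $C$ has arithmetic genus $m$ and is singular exactly over the multiple zeros of $P$ in $\C_*$. The eigenvalue $\eta$ of $X$ is a $\sigma$-invariant function on $\Sigma$ which separates the two $\sigma$-pairs over generic $\mu$. Hence $\Sigma/\sigma$ is the normalization of $C$.

For $|\mu|=1$, the generator gives a non-zero real vector $v(\mu)\in\R^{4,1}$, fixed by the holonomy, with $\langle v,v\rangle=\mu^{-m-1}P$.

\begin{Lem}\label{circle}
Let $|\mu|=1$. If $v(\mu)$ is timelike or null, then $h$ is unitary over $\mu$. If $\mu$ is generic and $h$ is unitary over $\mu$, then $v(\mu)$ is timelike. The involution $\rho\circ\sigma$ has fixed points if and only if some $v(\mu)$ is timelike.
\end{Lem}

\begin{proof}
If $h^{\pm1},h'^{\pm1}$ are the multipliers over $\mu$, the holonomy on $\R^{4,1}$ has eigenvalues $1$ and $h^{\pm1}h'^{\pm1}$. A Lorentz transformation fixing a timelike or null vector has unimodular eigenvalues. Conversely, a diagonalizable abelian group with unimodular eigenvalues has compact closure and fixes a timelike vector. For generic $\mu$ this vector is a multiple of $v(\mu)$.

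Finally, the fixed points of $\rho\circ\sigma$ form curves over $|\mu|=1$, and a generic point is fixed exactly when $h$ is unitary at it. In that case $\rho$ also preserves the other $\sigma$-pair of the fibre. It acts freely there, so $h$ is unitary on the whole fibre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(a) If $m=0$, then $\kappa$ is a constant multiple of the real function $u_0$, and $f$ is locally CMC by Section~\ref{sec:cmc}.

Conversely, let $w=\langle v,n\rangle$ be constant on an open set, and hence everywhere. Put $u=\langle v,\psi\rangle$. By \eqref{uw} at $\mu=1$, the function $Q=\kappa/u$ is holomorphic where $u\ne0$, and \eqref{cw} becomes $w|Q|^2=\Re(\bar qQ)$. If $(w,q)\neq(0,0)$, then $Q$ takes values in a circle, a line or a point, so it is locally constant. By analyticity $\kappa=Qu$ globally, and Section~\ref{sec:cmc} gives $m=0$. If $w=q=0$, then $(u,0)$ solves \eqref{uw} for all $\mu$, and again $m=0$. In both cases $u$ is a constant multiple of $\kappa$.

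(b) By (a) we may assume that $m=0$ and that $\kappa$ is real. The torus lies in the space form if and only if $\kappa$ has no zeros, that is, if and only if $\epsilon>0$. By \eqref{eps}, the minimum of $\mu^{-1}P$ on the unit circle is $-4\epsilon$. So by Lemma~\ref{circle}, $\epsilon>0$ if and only if $\rho\circ\sigma$ has fixed points. In that case $\Sigma$ is connected, because $\rho\circ\sigma$ exchanges $\infty_\pm$. Then $C$ is irreducible of arithmetic genus zero, so $C\cong\CP^1$.

(c) By \cite[\S3.1]{H1}, simplicity means that $\dim H^0(\Sigma,\mathcal L^*)=4$ for the eigenline bundle $\mathcal L\subset\Sigma\times\C^4$. The natural map $\mathcal O^4\to\mu_*\mathcal L^*$ is generically invertible, so $\mu_*\mathcal L^*=\bigoplus\mathcal O(d_j)$ with all $d_j\geq0$. Simplicity forces $d_j=0$, and the map is an isomorphism. Hence every function holomorphic near a fibre of $\mu$ is the eigenvalue of a holomorphic family of endomorphisms of $E_\mu$. If $\mu_0$ were a multiple zero of $P$, this would apply to $\eta/(\mu-\mu_0)$ and give $X(\mu_0)=0$, contrary to Lemma~\ref{gen}.
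\end{proof}

\subsection{The reconstruction of a CMC immersion}
Assume from now on that $\Sigma/\sigma\cong\CP^1$. Then $\Sigma$ is connected; let $g$ be its genus. Let $\lambda$ be the coordinate on $\Sigma/\sigma$ with $\lambda(\infty_-)=0$ and $\lambda=\zeta^2+O(1)$ at $\infty_+$. We replace $\zeta$ by $\sqrt\lambda$ and put $\zeta_-=\overline{\zeta\circ\rho}$. Then $\log h_\gamma=\zeta\gamma+O(\zeta^{-1})$ still holds, and $\overline{\lambda\circ\rho}=\epsilon/\lambda$ for a real $\epsilon\ne0$.

The function $\mu$ has degree $2$ in $\lambda$, has a zero at $0$ and a pole at $\infty$, and satisfies $\mu\circ\rho=\bar\mu^{-1}$. So it is given by \eqref{mu} up to a unimodular factor, for some $p$ with $|p|^2\neq\epsilon$. A rotation of $z$ removes the factor.

\begin{Pro}\label{iso}
There is a constrained Willmore immersion $f_0:\C/\Gamma\to S^3$ with real Hopf differential and the same data $(\Sigma,\mu,h)$ as $f$. Its eigensolutions satisfy \eqref{R}.
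\end{Pro}

\begin{proof}
Let $D$ be a divisor of degree $g+1$ disjoint from $\infty_\pm$. Denote by $\B_z(k,l)$ the space of meromorphic functions $\varphi$ on $\Sigma\setminus\{\infty_\pm\}$ with $(\varphi)\geq-D$ such that $e^{-\zeta z}\varphi$ and $e^{-\zeta_-\bar z}\varphi$ have poles of order at most $k$ and $l$ at $\infty_+$ and $\infty_-$, respectively. Then $\B_z(-1,-1)=H^0(N\otimes L_z)$, where $N=\mathcal O(D-\infty_+-\infty_-)$ and $z\mapsto L_z$ is a homomorphism into the real line bundles of degree zero.

\emph{Choice of $D$.} As $\rho$ has no fixed points, the line bundles of degree $g-1$ with a quaternionic structure over $\rho$ form a non-empty union of real $g$-dimensional tori \cite[Proposition~2.2]{GH}. Suppose such a bundle has a section. Then it has at least two, so $g\geq3$ and the bundle is special. On a hyperelliptic curve it is therefore $\lambda^*\mathcal O(r)$, $r\ge1$, twisted by its base divisor. This divisor is $\rho$-invariant and has degree at most $g-3$. So these bundles lie in a set of real dimension at most $g-3$, and their translates by all $L_z$ lie in a set of dimension at most $g-1$. We can thus choose $N$ quaternionic with $\B_z(-1,-1)=0$ for all $z$. By Riemann--Roch, $\dim\B_z(k,l)=k+l+2$ for $k,l\geq-1$.

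\emph{The equations.} The quaternionic structure is a map $J\varphi=b\,\overline{\varphi\circ\rho}$ with $J^2=-1$, where $(b)=\rho D-D$. It exchanges $\B_z(k,l)$ and $\B_z(l,k)$. Let $\phi_1$ span $\B_z(0,-1)$, with $\phi_1=e^{\zeta z}(1+O(\zeta^{-1}))$, and put $\phi_2=J\phi_1$. These functions are real analytic in $z$. Uniqueness gives $\phi(z+\gamma)=h_\gamma\phi(z)$.

Since $\phi_{2,z}\in\B_z(0,-1)$, we have $\phi_{2,z}=\kappa\phi_1$ for a periodic function $\kappa$, which from now on denotes the potential of $f_0$. Applying $J$ gives the other half of \eqref{D}. Likewise $\phi_{1,zz}-\lambda\phi_1$ and $\lambda\phi_2-\kappa\phi_{1,z}$ lie in $\B_z(0,-1)$. The first defines $c_0$. The second equals $e\phi_1$ for some function $e$, and differentiating in $z$ gives $e=-\kappa_z$. This is the first row of \eqref{R}, and it shows that $\kappa\not\equiv0$.

At $\infty_-$, \eqref{D} shows that $e^{-\zeta_-\bar z}\phi_1$ has leading term a non-zero constant times $\bar\kappa\zeta_-^{-1}$, while $e^{-\zeta_-\bar z}\lambda\phi_2=O(\zeta_-^{-2})$. Hence $\kappa\bar\kappa_z=\kappa_z\bar\kappa$, and $\kappa$ is a constant multiple of a real function. Multiplying $J$ by a unimodular constant makes $\kappa$ real. Now $J$ gives the second row of \eqref{R}. Consequently \eqref{E} holds with $q=-2\bar p$ and $c=c_0-4\Re p$.

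\emph{Flatness and closing.} The functions $\phi_1,\phi_2,\phi_{1,z},\phi_{2,\bar z}$ form a basis of $\B_z(1,1)$. Every fibre of $\mu$ is linearly equivalent to $2\infty_++2\infty_-$. As $\B_z(-1,-1)=0$, no non-zero element of $\B_z(1,1)$ vanishes on a fibre, counted with multiplicity. So the values of $\phi$ on a fibre, together with the corresponding Taylor coefficients at multiple points, form a fundamental system of \eqref{D}, \eqref{E}. This proves flatness, and hence \eqref{cw}.

The holonomy of this system is multiplication by $h_\gamma$ on the fibre. For the original torus $(H_\gamma-\chi(\gamma))/(\mu-1)$ is holomorphic at $\mu=1$, and so is its eigenvalue $(h_\gamma-\chi(\gamma))/(\mu-1)$. Hence the new holonomy at $\mu=1$ is $\chi$, and $f_0$ closes.
\end{proof}

\subsection{Tori of small energy}
Singularities of $C$ force coincidences among the multipliers. The functions $t_\gamma=h_\gamma+h_\gamma^{-1}$ descend to $\Sigma/\sigma$.

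\begin{Lem}\label{res}
Let $\mu_0$ be a multiple zero of $P$, and let $\lambda,\lambda'$ be the points of $\Sigma/\sigma$ over it.
\begin{enumerate}
\item[(i)] If $\lambda=\lambda'$, then $dt_\gamma=0$ at $\lambda$ for all $\gamma$.
\item[(ii)] If $\lambda\ne\lambda'$, there are points $\xi,\xi'\in\Sigma$ over $\lambda,\lambda'$ with $h(\xi)=h(\xi')$.
\item[(iii)] In (ii), suppose that $\sigma$ fixes neither point. If $\mu_0=1$, or if $h(\xi)^2\neq1$ and the zero has order at least $4$, then $d\log h/d\mu$ has the same value at $\xi$ and $\xi'$ up to sign.
\item[(iv)] If $|\mu_0|=1$, then $h$ is unitary over $\mu_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The endomorphism $H_\gamma+H_\gamma^{-1}$ is selfadjoint and commutes with the holonomy, and $X$ has no zeros. So $t_\gamma=F_\gamma(\mu)+G_\gamma(\mu)\eta$ with $F_\gamma,G_\gamma$ holomorphic. Since $\eta$ is divisible by $\mu-\mu_0$, we get (i), and $t_\gamma(\lambda)=t_\gamma(\lambda')$ for all $\gamma$. Linear independence of characters gives (ii).

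Put $\delta_\gamma=d\log h_\gamma/d\mu$. If the order is at least $4$, the derivatives $dt_\gamma/d\mu=(h_\gamma-h_\gamma^{-1})\delta_\gamma$ agree at $\xi$ and $\xi'$. As $\Gamma$ is not a union of two proper subgroups, $\delta(\xi)=\delta(\xi')$. If $\mu_0=1$, apply the first paragraph to the holomorphic family $(H_\gamma+H_\gamma^{-1}-2\chi(\gamma))/(\mu-1)^2$. Its eigenvalue over $\mu=1$ is $\chi(\gamma)\delta_\gamma^2$, so $\delta(\xi)=\pm\delta(\xi')$. Part (iv) is Lemma~\ref{circle}.
\end{proof}

Suppose now that $f_0$ is an embedded CMC torus in the round $S^3$. By Andrews and Li \cite{AL} it is a surface of revolution. Rescale $z$, and turn it by a right angle if necessary, so that $y$ is the angle of rotation. Then $\Gamma$ is generated by $2\pi i$ and some $\gamma_1>0$, and $4\kappa(x)$ is the curvature of the profile curve in the hyperbolic plane. We may assume $\kappa>0$, and we write $h_1=h_{\gamma_1}$.

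By \eqref{D} and \eqref{R}, with $\ell=\kappa_z/\kappa$,
$$\phi_y=i\begin{pmatrix}\ell&\kappa+\lambda/\kappa\\ \kappa+\epsilon/(\lambda\kappa)&-\ell\end{pmatrix}\phi .$$
So the eigensolutions are $e^{iay}\varphi(x)$, where $a$ is a meromorphic function on $\Sigma$ with $a\circ\sigma=-a$, $a\circ\rho=-\bar a$ and
$$a^2=\lambda+\epsilon\lambda^{-1}+A,\qquad A=\ell^2+\kappa^2+\epsilon\kappa^{-2}\geq2\sqrt\epsilon .$$
Put $a_\pm=(A\pm2\sqrt\epsilon)^{1/2}$. On $E_1$ the rotation has eigenvalues $e^{\pm iy/2}$, so $a^2=\frac14$ over $\mu=1$. With \eqref{mu} this gives
\begin{equation}\label{amu}
a^2-\tfrac14=(\mu-1)(\bar p-\epsilon\lambda^{-1}).
\end{equation}
The ambient space is a sphere, so $(\Re p)^2<\epsilon$. Hence $a_-<\frac12<a_+$, and there are two distinct values of $\lambda$ over $\mu=1$. The Dirac equation becomes
\begin{equation}\label{zs}
\varphi'=\begin{pmatrix}a&-2\kappa\\2\kappa&-a\end{pmatrix}\varphi .
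\end{equation}
The trace $\Delta(a)=h_1+h_1^{-1}$ of its monodromy is an even entire function of exponential type.

\begin{Lem}\label{rot}
\begin{enumerate}
\item[(i)] $|h_1|=1$ if and only if $a\in i\R$ or $\pm a\in[a_-,a_+]$.
\item[(ii)] On $(a_-,a_+)$ we have $h_1=e^{\pm i\vartheta(a)}$ with $\vartheta'\neq0$. Moreover, $\Delta(\frac12)=-2$ and $|\Delta|<2$ on $(\frac12,a_+)$, and $\Delta(a_+)=2$.
\item[(iii)] If $a-a'\in\Z\setminus\{0\}$ and $\Delta(a)=\Delta(a')$, then $a'=-\bar a$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) For $a\in i\R$ the matrix in \eqref{zs} is skew-Hermitian, and for $\pm a\in[a_-,a_+]$ we have $|\lambda|^2=\epsilon$. In both cases $|h_1|=1$. The half plane $\Re a>0$, slit along $[a_-,a_+]$, lifts to the part $|\lambda|^2>\epsilon$ of $\Sigma$. There $\log|h_1|$ is harmonic, vanishes on the boundary, and equals $\gamma_1\Re a+o(1)$ at infinity. By the maximum principle it is positive.

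(ii) For real $a$, let $\vartheta(a)$ be the mean angle through which real solutions of \eqref{zs} turn in one period. It is continuous and vanishes for large $a$. It is locally constant where $|\Delta|>2$, and $\Delta=2\cos\vartheta$ elsewhere. So $\vartheta(a_+)=0$. The Hopf boundary lemma for $\log|h_1|$ gives $\vartheta'\neq0$ on $(a_-,a_+)$. At $a=\frac12$, \eqref{zs} is the Frenet equation of the profile curve in $SL(2,\R)$. This curve is simple and closed, so its frame generates $\pi_1(PSL(2,\R))$. Hence $|\vartheta(\frac12)|=\pi$, and (ii) follows.

(iii) We use an argument of de Bruijn \cite{dB}. By (i) and (ii), every zero $r$ of $\Delta+2$ has $r^2$ real and $r^2\le\frac14$. By Hadamard's theorem, $\Delta+2$ is a constant times a non-empty product of factors proportional to $a^2-r^2$. For $s\geq\frac12$ and $\Re b>0$,
$$|(b+s)^2-r^2|^2-|(b-s)^2-r^2|^2=8s\,(|b|^2+s^2-r^2)\Re b>0 .$$
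Thus $|\Delta(b+s)+2|>|\Delta(b-s)+2|$. Since $\Delta$ is even, $\Delta(b+s)=\Delta(b-s)$ forces $\Re b=0$. Take $b=(a+a')/2$ and $s=|a-a'|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first statement follows from Proposition~\ref{iso} and \eqref{asy}. Let $f_0$ be embedded and CMC in the round $S^3$. Then $\rho\circ\sigma$ has fixed points, so by Theorem~\ref{T1} it suffices to show that the polynomial $P$ of $f$ has no multiple zero $\mu_0$. We apply Lemma~\ref{res} in three cases.

\emph{Case 1: $\mu_0=1$.} Here $\lambda\neq\lambda'$, and we may take both $\xi$ and $\xi'$ over $a=\frac12$. At these points $(d\log h_{2\pi i},d\log h_1)=i(2\pi,\pm\vartheta')\,da$, with opposite signs and $\vartheta'\neq0$. The two vectors are not proportional, which contradicts Lemma~\ref{res}(iii).

\emph{Case 2: $\mu_0\ne1$ and $\lambda\neq\lambda'$.} Let $a,a'$ be the values at $\xi,\xi'$. By \eqref{amu}, $a^2\ne a'^2$. Since $h(\xi)=h(\xi')$, Lemma~\ref{rot}(iii) gives $a'=-\bar a$. Thus $a$ is neither real nor imaginary, and $|h_1(\xi)|\neq1$. Of the two points with $a$-value $-\bar a$, only $\rho(\xi)$ has the same $|h_1|$ as $\xi$. So $\xi'=\rho(\xi)$ and $|\mu_0|=1$, which contradicts Lemma~\ref{res}(iv).

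\emph{Case 3: $\mu_0\neq1$ and $\lambda=\lambda'$.} Here $d\mu/d\lambda=0$, so $d(a^2)/d\lambda\neq0$ by \eqref{amu}. In particular $a^2\neq a_\pm^2$. The derivative of $t_{2\pi i}=2\cos2\pi a$ with respect to $a^2$ vanishes, so $2a\in\Z\setminus\{0\}$. The derivative of
$$t_{\gamma_1+2\pi i}-t_{\gamma_1-2\pi i}=2i(h_1-h_1^{-1})\sin2\pi a$$
vanishes too, so $h_1=\pm1$. By Lemma~\ref{rot}, $a^2=\frac14$, and therefore $\mu_0=1$, a contradiction.

Finally, let $\W(f)<8\pi$. By \cite{HHN}, an isothermic constrained Willmore torus with $\W<8\pi$ is a homogeneous or $2$-lobed Delaunay torus in the round $S^3$. It is embedded by \cite{LY}. If $\Sigma/\sigma\cong\CP^1$, this applies to $f_0$. So $f$ is CMC, and the result applies to $f$ as well. The converse is Theorem~\ref{T1}(b).
\end{proof}

\section{Tori which are not CMC}

\subsection{Darboux transforms of CMC tori}
Let $f$ be a CMC torus in the round $S^3$. Normalize $z$ so that $\kappa>0$ and $\epsilon=1$. The possible values of $p$ form a vertical line, which meets the unit circle in two points $\lambda_0,\lambda_1$. Call two distinct points $\alpha,\beta$ of the unit circle \emph{admissible} if the line through them meets this vertical line in a single point $p$, and $|p|>1$.

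\begin{Pro}\label{dt}
Let $\alpha,\beta$ be admissible. Suppose that \eqref{D}, \eqref{R} has non-zero solutions for $\lambda=\alpha$ and $\lambda=\beta$ with the same multiplier. Then there is a constrained Willmore immersion $f^\sharp:\C/\Gamma\to S^3$ with the same spectral curve and energy as $f$ which is not locally CMC.
\end{Pro}

\begin{proof}
Write $\Phi=\phi_1-\jj\phi_2\in\H$, and let $\partial,\bar\partial=\frac12(\partial_x\mp i\partial_y)$, with $i$ acting from the left. For $|\lambda|=1$ and $\ell=\kappa_z/\kappa$ the equations are
\begin{equation}\label{quat}
\bar\partial\Phi=-\kappa\jj\Phi,\qquad\partial\Phi=(\ell+\kappa^{-1}\lambda\jj)\Phi,\qquad\partial^2\Phi=(\lambda-\tfrac12c_0)\Phi .
\end{equation}
Choose solutions $\Phi_\lambda$ with $|\Phi_\lambda|^2=\kappa$ for $\lambda=\alpha,\beta,\lambda_0,\lambda_1$, the first two with the same multiplier. The last two span $E_1$ over $\H$ and have multiplier $\chi$.

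\emph{Construction.} Let $S\subset\H$ be the $3$-sphere with centre $p$ and radius $(|p|^2-1)^{1/2}$. Inversion in $S$ exchanges $\alpha$ with $\beta$ and $\lambda_0$ with $\lambda_1$. So $S$ is an Apollonius sphere for both pairs:
$$S=\{B:|B-\alpha|=t|B-\beta|\}=\{B:|B-\lambda_1|=t'|B-\lambda_0|\},$$
with positive constants $t,t'\neq1$. The function $\Psi=\Phi_\alpha+t\Phi_\beta$ has no zeros. Define the doubly periodic functions $B=B_1+B_2\jj$ and $G=G_1+G_2\jj$, with complex components, by
$$B\jj\Psi=\alpha\jj\Phi_\alpha+t\beta\jj\Phi_\beta,\qquad G=(\partial\Psi)\Psi^{-1}=\ell+\kappa^{-1}B\jj .$$
Thus $G_1=\ell-B_2/\kappa$ and $G_2=B_1/\kappa$. We have $(B-\alpha)\jj\Psi=t(\beta-\alpha)\jj\Phi_\beta$ and $(B-\beta)\jj\Psi=(\alpha-\beta)\jj\Phi_\alpha$, so $B$ takes values in $S$.

For a solution $\Phi$ of the Dirac equation put $\tilde\Phi=\partial\Phi-G\Phi$. The product rule
$$\bar\partial(G\Phi)=(\bar\partial G)\Phi+G_1\bar\partial\Phi+G_2\jj\,\partial\Phi$$
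shows that $\bar\partial\tilde\Phi+G_2\jj\tilde\Phi$ is of order zero in $\Phi$. It vanishes for $\Phi=\Psi$, and hence always. So $\tilde\Phi$ solves \eqref{D} with potential $\bar G_2$. As $\tilde\Phi_\lambda=\kappa^{-1}(\lambda-B)\jj\Phi_\lambda$, the map
$$f^\sharp=\tilde\Phi_{\lambda_0}^{-1}\tilde\Phi_{\lambda_1}$$
is doubly periodic and satisfies $|f^\sharp|=t'$. It therefore takes values in a round $3$-sphere. Being a quotient of solutions of a Dirac equation, it is weakly conformal.

\emph{$f^\sharp$ is immersed.} Suppose $df^\sharp=0$ at $z_0$, and put $\Phi=\Phi_{\lambda_1}-\Phi_{\lambda_0}f^\sharp(z_0)$. Then $\tilde\Phi$ vanishes to second order at $z_0$. Choose $e\in\H$ such that $\Xi=\Phi+\Psi e$ vanishes at $z_0$. Then $\partial\Xi$ and $\partial^2\Xi$ vanish there too. Let $\Xi_\lambda$ be the values at $z_0$ of the four summands of $\Xi$. By \eqref{quat},
$$\sum\Xi_\lambda=\sum\bar\lambda\,\Xi_\lambda=\sum\lambda\,\Xi_\lambda=0 .$$
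So $\Xi_\lambda=r_\lambda Z$ with $Z\in\H\setminus\{0\}$, where the non-zero real numbers $r_\lambda$ give the affine relation between the four points. Then $e\neq0$, and $B(z_0)=(r_\alpha\alpha+r_\beta\beta)/(r_\alpha+r_\beta)$. This point lies on both lines, so it equals $p$. But $p\notin S$.

\emph{$f^\sharp$ is constrained Willmore.} Take the Lagrange multiplier $q=-2\bar p$ for $f$. Then $\mu(\alpha)=\mu(\beta)$, so $\Psi$ is the projection of a $\nabla^\mu$-parallel section. Up to a M\"obius transformation, $f^\sharp$ is the quaternionic line spanned by this section, that is, a $\nabla^\mu$-Darboux transform of $f$. By \cite[Theorem~2.5]{B}, such a transform is constrained Willmore wherever it is immersed.

\emph{$f^\sharp$ is not locally CMC.} Two pairs of solutions of Dirac equations with the same quotient differ by a holomorphic left factor. So the Hopf differential $\kappa^\sharp$ of $f^\sharp$ is $\bar G_2\,\bar s/s$ for a holomorphic function $s$ without zeros. On a CMC piece, $\kappa^\sharp$ is a holomorphic function times a real one, so $\arg G_2$ is harmonic there. By analyticity it is then harmonic everywhere. Now $B_1$ stays in a disc not containing $0$, so $\arg G_2$ is single valued on the torus, and hence constant.

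Compute $\partial(G\Psi)$ and $\bar\partial(G\Psi)$ from \eqref{quat}, using $\lambda=\alpha+\beta-\alpha\beta\bar\lambda$ for $\lambda=\alpha,\beta$. The $\jj$-components give
\begin{equation}\label{ric}
G_{2,z}+G_1G_2=-\alpha\beta\bar B_2,\qquad G_{2,\bar z}+\bar G_1G_2=-B_2 .
\end{equation}
Therefore $2i(\arg G_2)_z=\bar B_2\,(\bar G_2^{-1}-\alpha\beta G_2^{-1})$. The bracket never vanishes, since $B_1=\alpha\beta\bar B_1$ would give $|B-\alpha|=|B-\beta|$, whereas $t\neq1$. So $B_2\equiv0$, and $B$ is constant by \eqref{ric}. Then $\Phi_\beta=s_0\Phi_\alpha$ for a complex constant $s_0$. By \eqref{quat}, $s_0$ is real and $\alpha=\beta$, a contradiction.

\emph{The spectral curve.} The map $\Phi\mapsto\tilde\Phi$ preserves multipliers and has kernel $\Psi\H$. So the multiplier curve of $f^\sharp$ contains that of $f$, including both ends. As every component contains an end, the two curves coincide. The energies agree by \eqref{asy}.
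\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Over the unit circle write locally $h=e^{ik(\lambda)}$, with $k$ real analytic and valued in $\operatorname{Hom}(\Gamma,\R)\cong\R^2$. For a basis $\gamma,\gamma'$ of $\Gamma$, the meromorphic function $d\log h_\gamma/d\log h_{\gamma'}$ is real over the circle and is not real at $\infty_+$. So the direction of $k'$ is not constant on any arc. Hence $(\alpha,\beta)\mapsto k(\alpha)-k(\beta)$ is a local diffeomorphism at generic pairs.

The admissible pairs form a non-empty open set. So for one of them $k(\alpha)-k(\beta)$ takes values in $2\pi\mathbb Q$ on $\Gamma$. The two multipliers then agree on a sublattice of finite index, and Proposition~\ref{dt} applies to the corresponding covering, which has the same curve $\Sigma$. Minimal tori in $S^3$ exist in every spectral genus by Carberry \cite{Ca}.
\end{proof}

\subsection{Spectral genus zero}
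Let $f_0$ cover the homogeneous torus $(re^{ix/r},se^{iy/s})$, $r^2+s^2=1$, with degree $N$. Then $\W=N\pi^2/(rs)$. The multipliers are $h_\gamma=\exp(i\langle k,\gamma\rangle/(2rs))$, with $k=(\cos\theta,\sin\theta)$ and $\theta\in\C$. The points over $\mu=1$ are $k=(\pm s,\pm r)$. A similarity of the plane identifies the circle $|\lambda|^2=\epsilon$ with the circle of points $\Lambda=e^{2i\theta}$, $\theta\in\R$. In this picture
$$p=s^2-r^2+2irs\,\tau,\qquad\tau\in\R\setminus\{\pm1\},$$
and $p$ lies inside the circle if and only if $|\tau|<1$.

Two distinct points have the same multiplier if and only if $k-k'=(2sn_1,2rn_2)$, where $(n_1,n_2)\neq0$ belongs to a lattice $\Gamma^*\supset\Z^2$ of index $N$. Put $d=s^2n_1^2+r^2n_2^2$. If $d>1$, then $k'=-\bar k$ is not real. So the two points are exchanged by $\rho$, and $h$ is not unitary at them. If $d\le1$, both points are real. They lie on the line
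$$(r^2n_2^2-s^2n_1^2)\Re\Lambda-2rs\,n_1n_2\Im\Lambda=d(1-2d),$$
which is a tangent when $d=1$. This line is vertical if $n_1n_2=0$. Otherwise it passes through $p$ exactly when
\begin{equation}\label{tau}
\tau=\frac{d^2-s^4n_1^2-r^4n_2^2}{2r^2s^2n_1n_2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}]
\emph{The constant cannot be increased.} Take $\Gamma^*=\Z^2+\Z(\frac12,\frac12)$ and $(n_1,n_2)=(\frac32,\frac12)$. For $\frac14<s^2<\frac38$ we have $d=\frac14+2s^2<1$ and
$$\tau=\frac{15s^2}{8r^2}+\frac34-\frac{r^2}{8s^2}>1 .$$
So Proposition~\ref{dt} applies. The energy $2\pi^2/(rs)$ tends to $16\pi^2/\sqrt{15}$ as $s^2\to\frac38$.

\emph{Rigidity below the constant.} Let $\Sigma\cong\CP^1$ and $\W<16\pi^2/\sqrt{15}$. In the proof of Proposition~\ref{iso}, $\phi$ is now exponential in $z$ and $\kappa$ is constant. So $f_0$ is a compact CMC torus with constant principal curvatures, and it covers a homogeneous torus. Since $\W<6\pi^2$, we have $N\le2$. If $N=1$, Theorem~\ref{T2} applies. So let $N=2$. Then $\frac38<s^2<\frac58$.

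Suppose that $P$ has a multiple zero $\mu_0$. By Lemma~\ref{res}(iii), $\mu_0\ne1$, since the tangents of the $k$-circle at $(s,r)$ and $(-s,r)$ are not parallel. Lemma~\ref{res} also provides two distinct points over $\mu_0$ with the same multiplier. In case (i) of that lemma they are $\pm k$, because $dk\ne0$ forces $h^2=1$. By part (iv), $d\le1$. Their line passes through $p$ and is not the vertical one, so $n_1n_2\ne0$ and \eqref{tau} holds.

In our range of $s$, the inequality $d\le1$ forces $|n_1|,|n_2|\in\{\frac12,1\}$. Up to the sign of $n_1n_2$, the values of $\tau$ are
$$\begin{array}{c|cccc}
(|n_1|,|n_2|)&(\frac12,\frac12)&(\frac12,1)&(1,\frac12)&(1,1)\\[2pt]\hline
\tau&1-\dfrac{3}{8r^2s^2}&\dfrac12-\dfrac{3s^2}{16r^2}&\dfrac12-\dfrac{3r^2}{16s^2}&1\rule{0pt}{22pt}
\end{array}$$
The last value is excluded. The others satisfy $0<|\tau|<1$ and $d<1$, and $\Gamma^*$ contains only one of these three types. So $\tau$ determines $\pm(n_1,n_2)$, and hence $\mu_0$. Thus $P$ has exactly one multiple zero, and $\lambda\ne\lambda'$ over it.

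We claim that $h(\xi)^2\neq1$. Otherwise both $k$ and $k'$ have the form $(sn_1',rn_2')$ with $(n_1',n_2')\in\Gamma^*$. They do not lie over $\mu=1$, so they lie on the coordinate axes. Their values of $\Lambda$ are then $\pm1$, which gives $\tau=0$, a contradiction. The tangents at $k$ and $k'\neq\pm k$ are not parallel. So by Lemma~\ref{res}(iii), the zero $\mu_0$, whose order is even, has order exactly $2$. As $C$ has geometric genus zero, we conclude that $m=1$.

On the other hand, $p$ lies inside the circle, so $h$ is unitary over all of $|\mu|=1$. By Lemma~\ref{circle} and continuity, the non-zero vector $v(\mu)$ is always timelike or null. Its time orientation cannot change as $\mu$ runs once around the circle. So $\langle v,\psi\rangle=\mu^{-m/2}u$, which is not identically zero at $\mu=1$, never takes both signs. But it is multiplied by $(-1)^m$ after one turn. Hence $m$ is even, a contradiction.

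Therefore $C=\Sigma/\sigma\cong\CP^1$, and $f$ is CMC by Theorem~\ref{T1}(b).
\end{proof}

\end{document}
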